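# Compact embeddings of Hajłasz spaces by step functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Górka and Słabuszewski proved that the Hajłasz–Sobolev, Besov and Triebel–Lizorkin spaces on a quasi-metric-measure space embed compactly into $L^p$ whenever $1/\mu(B(\cdot,r))$ is integrable for every $r$. We give a short direct proof, including their most general two-measure version. One formula produces a step function that is close to the given function and is dominated by a fixed $L^p$ function. We also give self-contained proofs of their converse statements, and a necessary and sufficient condition for compactness that needs no doubling assumption.

## 1. Introduction

### Setting

A *quasi-metric* on $X$ is a function $d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies
$$d(x,y)\le C_d\max\{d(x,z),d(z,y)\},\qquad d(y,x)\le \widetilde C_d\,d(x,y).$$
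Here $C_d,\widetilde C_d\ge1$ are the least such constants. We write $\rho\approx d$ if $\rho$ and $d$ are comparable up to multiplicative constants. Balls are $B(x,r)=\{y:d(x,y)<r\}$. A set is open if it contains a ball around each of its points.

Throughout, $\mu$ is a measure for which Borel sets and balls are measurable, and
$$0<V_r(x):=\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).$$
We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\mu)$.

Let $\alpha,p\in(0,\infty)$ and $q\in(0,\infty]$. A *gradient* of a measurable $u:X\to\mathbb R$ is a sequence $(g_k)_{k\in\mathbb Z}$ of nonnegative measurable functions such that, for $x,y$ outside a null set,
$$|u(x)-u(y)|\le d(x,y)^\alpha\big(g_k(x)+g_k(y)\big)\quad\text{if } 2^{-k-1}\le d(x,y)<2^{-k}.$$
The spaces $M^\alpha_{p,q}$ and $N^\alpha_{p,q}$ of [8] are defined, respectively, by the quasi-norms
$$\|u\|_p+\inf\big\|\,\|(g_k)\|_{\ell^q}\big\|_p\qquad\text{and}\qquad \|u\|_p+\inf\big\|(\|g_k\|_p)\big\|_{\ell^q},$$
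with infima over all gradients. The Hajłasz–Sobolev space is $M^{\alpha,p}=M^\alpha_{p,\infty}$. The letter $Y$ denotes any of these spaces.

### The main theorem

**Theorem 1** ([1, Theorems 1.1 and 6.2, Corollary 6.5]). *Let $\nu$ be a measure with $\nu\le C_0\mu$. Let $\rho\approx d$ be a quasi-metric with measurable balls, and take balls and $V_r$ with respect to $\rho$. Assume one of the following.*

**(a)** *For all small $r>0$, the function $V_r$ is measurable and $\int_X V_r^{-1}\,d\nu<\infty$.*

**(b)** *$\rho$ is symmetric and continuous on $X\times X$, and there is $x_0\in X$ such that for all small $r>0$,*
$$\lim_{\eta\to0}\ \sup_{\nu(A)<\eta}\ \sup_{y\in X}\int_{A\cap B(y,r)}\frac{d\nu}{V_r}=0,\qquad \lim_{R\to\infty}\ \sup_{y\notin B(x_0,R)}\int_{B(y,r)}\frac{d\nu}{V_r}=0 .$$

*Then $Y\hookrightarrow L^p(\nu)$ is compact for all $\alpha,p\in(0,\infty)$ and $q\in(0,\infty]$.*

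Empty suprema are $0$. The measure $\mu$ is called *integrable* if (a) holds with $\nu=\mu$, for some $\rho$ and all $r>0$.

### Previous work

Kałamajska [7] and Björn–Kałamajska [2] proved compactness on totally bounded metric spaces under doubling-type hypotheses. Górka–Słabuszewski [6] showed that total boundedness alone suffices. Theorem 1, due to Alvarado, Górka and Słabuszewski [1], removes total boundedness as well.

The proof in [1] first establishes compactness in measure. This takes a metrization theorem, an Ulam-type tightness lemma, a Fréchet-type criterion in $L^0$, and a quasi-metric version of that criterion. The proof then establishes equi-integrability, applies a Vitali-type theorem, and estimates the functions at infinity. Dymek's extension to variable exponents [4] also passes through $L^0$ and a Vitali-type theorem. I know of no other proof.

### What is new

The proof in Section 2 uses none of these compactness criteria and no metrization. It rests on the following observation. If $|u(y)-u(z)|\le h(y)+h(z)$ on a set, then the constant $c=\inf(u+h)$ satisfies $|u-c|\le h$ *pointwise* on that set. Since the error bound is pointwise, the overlap of the covering balls plays no role. The same bound controls the size of $c$. All the spaces $Y$, including those with $p<1$, are treated at once.

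Section 3 proves the two characterizations that accompany Theorem 1 in [1], for the full range of exponents. The test-function arguments there follow [1, 2], but are made self-contained. Section 4 is not needed for the earlier results. It gives a characterization of compactness without doubling, which to my knowledge is new.

The formula for $c$ is the classical device behind Helly's theorem on the line and McShane's extension [9]. Approximation by constants on small sets is a standard route to compactness; see [2, 3]. The use of Tonelli's theorem in case (b) is as in [1, Lemma 6.3].

## 2. Proof of Theorem 1

The space $L^p(\nu)$ is complete for the metric $\|f-g\|_{L^p(\nu)}^{\min(1,p)}$. So it suffices to show that $\mathcal F=\{u:\|u\|_Y<1\}$ is totally bounded in it. Fix $\varepsilon\in(0,1)$. All balls in this section are $\rho$-balls, and $K=\max\{C_\rho,\widetilde C_\rho\}$.

**Step 1: a scale.** Each $u\in\mathcal F$ has a gradient with $\|g_k\|_p\le1$ for all $k$. Choose $m$ with $\sum_{k\ge m}2^{-k\alpha p}\le\varepsilon^p$. Put $h=\sup_{k\ge m}2^{-k\alpha}g_k$, and redefine $h=\infty$ on the exceptional null set. Then
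$$\|h\|_p\le\varepsilon,\qquad |u(y)-u(z)|\le h(y)+h(z)\quad\text{if } d(y,z)<2^{-m}.\tag{1}$$
Fix a small $r>0$, independent of $u$, such that every ball of radius $Kr$ has $d$-diameter less than $2^{-m}$. This is possible because such a ball has $\rho$-diameter at most $K^3r$.

**Step 2: a partition.** Take a maximal family of pairwise disjoint balls $B(x_i,r/K^2)$. It is countable, because $\mu$ is $\sigma$-finite and balls have positive measure. Every ball $B(x,r/K^2)$ meets one of its members, so the balls $B(x_i,r)$ cover $X$. Put
$$Q_i=B(x_i,r)\setminus\bigcup_{j<i}B(x_j,r),\qquad B_i=B(x_i,Kr),\qquad T_n=\bigcup_{i>n}Q_i .$$
The cells $Q_i$ partition $X$, and $T_n\downarrow\emptyset$. Moreover, $B(x,r)\subset B_i$ for every $x\in Q_i$.

**Step 3: a step function.** For $u\in\mathcal F$ define
$$c_i=\inf_{B_i}\,(u+h),\qquad s=\sum_i c_i\mathbf 1_{Q_i}.$$
For $y\in B_i$ we have $u(y)-h(y)\le c_i\le u(y)+h(y)$. The first inequality follows from (1), and the second from the definition of $c_i$. Since $h<\infty$ almost everywhere, $c_i$ is finite. Thus
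$$\boxed{\ |s(x)-u(y)|\le h(y)\quad\text{for all }x\in X,\ y\in B(x,r).\ }\tag{2}$$
Put $w=|u|+h$, so that $\int w^p\,d\mu\le M:=2^{p+1}$. We use (2) twice: first with $y=x$, and then by averaging $|s(x)|^p\le w(y)^p$ over $y\in B(x,r)$. This gives
$$|u-s|\le h,\qquad |s(x)|^p\le\frac1{V_r(x)}\int_{B(x,r)}w^p\,d\mu\le\frac{M}{V_r(x)}.\tag{3}$$

Let $s_n=\sum_{i\le n}c_i\mathbf 1_{Q_i}$. By (3), the coefficient on each nonempty cell is bounded independently of $u$. The cells have finite measure. Hence, for each $n$, the set $\{s_n:u\in\mathcal F\}$ is totally bounded in $L^p(\nu)$.

**Step 4: the tail.** It remains to show that
$$\sup_{u\in\mathcal F}\int_{T_n}|s|^p\,d\nu\longrightarrow0\qquad(n\to\infty).\tag{4}$$
Indeed, (3) and (4) give an $n$ such that $\int|u-s_n|^p\,d\nu\le2^p(C_0+1)\varepsilon^p$ for all $u\in\mathcal F$. As $\varepsilon$ is arbitrary, $\mathcal F$ is then totally bounded.

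*Case (a).* By (3), the supremum in (4) is at most $M\int_{T_n}V_r^{-1}\,d\nu$. This tends to $0$ by dominated convergence.

*Case (b).* By (3), the symmetry of $\rho$, and Tonelli's theorem,
$$\int_{T_n}|s|^p\,d\nu\le\int_X w(y)^p\int_{T_n\cap B(y,r)}\frac{d\nu}{V_r}\,d\mu(y)\le M\sup_{y\in X}\int_{T_n\cap B(y,r)}\frac{d\nu}{V_r}.$$
By the second condition in (b), the last integral is as small as we wish for all $n$ and all $y\notin B(x_0,R)$, once $R\ge r$ is large. For the remaining $y$ we have $B(y,r)\subset B(x_0,KR)$. Since $\nu(T_n\cap B(x_0,KR))\to0$, the first condition makes the integral tend to $0$ uniformly in these $y$. This proves (4). ∎

*Measurability in case (b).* Since $\rho$ is continuous, balls are open. The covers from Step 2 with radii $1,\frac12,\frac13,\dots$ therefore form a countable base. So the open set $\{(x,y):\rho(x,y)<r\}$ is a countable union of measurable rectangles. Both measures are $\sigma$-finite, so Tonelli's theorem applies. It also shows that $V_r$ is measurable.

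## 3. The converse statements

From now on, balls and $V_r$ refer to $d$ unless stated otherwise.

Call $Y$ *admissible* if there are a quasi-metric $d'\approx d$ and a finite $\beta\ge\alpha$ with $C_{d'}^{\,\beta}\le2$, where $\beta>\alpha$ is required if $q<\infty$. This is the condition $\alpha\preceq_q\operatorname{ind}(X,d)$ of [1]. It holds for all sufficiently small $\alpha$.

**Theorem 2** ([1, Theorems 1.2 and 6.11]). *Suppose that $\sup_x V_{C_d\delta}(x)/V_\delta(x)<\infty$ for each small $\delta>0$. The following are equivalent:*

1. *$X$ is totally bounded.*
2. *$\mu$ is integrable.*
3. *$Y\hookrightarrow L^p(\mu)$ is compact for every $Y$.*
4. *$Y\hookrightarrow L^p(\mu)$ is compact for some admissible $Y$.*

**Theorem 3** ([1, Theorems 1.3 and 6.15]). *Let $0<\tilde p<p$. If $\mu(X)<\infty$, then $Y\hookrightarrow L^{\tilde p}(\mu)$ is compact. Conversely, if this embedding is continuous for some admissible $Y$, then $\mu(X)<\infty$.*

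### Test functions

**Lemma.** *Let $Y$ be admissible, with $\beta$ as above. There is a metric $D\approx d^\beta$. For nonempty $A\subset X$ and $0<t\le1$, put*
$$\varphi_{A,t}=\big(1-D(\cdot,A)/t\big)_+,\qquad U=\{x:D(x,A)<t\}.$$
*Then $\|\varphi_{A,t}\|_Y\le Ct^{-1}\mu(U)^{1/p}$, with $C$ independent of $A$ and $t$.*

*Proof.* The metric comes from Frink's chain argument [5], which we recall. The function $\sigma(x,y)=\max\{d'(x,y),d'(y,x)\}^\beta$ is a symmetric quasi-metric with $C_\sigma\le2$. For a chain $z_0,\dots,z_n$ with $n\ge2$, put
$$b_i=\sigma(z_{i-1},z_i)+\sigma(z_i,z_{i+1}),\qquad S=\sum_{i=1}^{n-1}b_i.$$
We claim that $\sigma(z_0,z_n)\le2S$. Choose $k\in\{1,\dots,n-1\}$ such that $\sum_{i<k}b_i$ and $\sum_{i>k}b_i$ are both at most $S/2$. Then $\sigma(z_0,z_k)\le S$ and $\sigma(z_k,z_n)\le S$, trivially for a single link and by induction otherwise. The claim follows. Hence
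$$D(x,y)=\inf\Big\{\sum_i\sigma(z_{i-1},z_i):\ z_0=x,\ z_n=y\Big\}$$
is a metric with $\sigma/4\le D\le\sigma$.

The function $\varphi=\varphi_{A,t}$ is continuous, $0\le\varphi\le\mathbf 1_U$, and
$$|\varphi(x)-\varphi(y)|\le Ct^{-1}\min\{1,d(x,y)^\beta\}\big(\mathbf 1_U(x)+\mathbf 1_U(y)\big).$$
So $g_k=Ct^{-1}a_k\mathbf 1_U$ is a gradient, where $a_k=2^{(k+1)\alpha}\min\{1,2^{-k\beta}\}$. Admissibility gives $(a_k)\in\ell^q$, and the estimate follows. ∎

### Proof of Theorem 2

Theorem 1 gives (2)⇒(3), and (3)⇒(4) is trivial.

(1)⇒(2). Take $D$ from the lemma, for any admissible $Y$. The quasi-metric $\rho=D^{1/\beta}\approx d$ is symmetric and continuous, so its functions $V_r$ are measurable, as shown in Section 2. Finitely many $D$-balls of radius $r^\beta/2$ cover $X$, and every $\rho$-ball of radius $r$ contains one of them. Thus $\mu(X)<\infty$ and $\inf V_r>0$, which gives (2).

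(4)⇒(1). Suppose $X$ is not totally bounded. Then, for every sufficiently small $\delta$, there are infinitely many pairwise disjoint balls $B(y_j,C_d\delta)$. Fix such a $\delta$ for which the doubling hypothesis holds. Choose $t\in(0,1]$ so that $D(x,y)<t$ implies $d(x,y)<\delta$, and put
$$f_j=V_\delta(y_j)^{-1/p}\,\varphi_{B(y_j,\delta),\,t}.$$
Then $f_j$ vanishes outside $B(y_j,C_d\delta)$. By the lemma and the doubling hypothesis, $(f_j)$ is bounded in $Y$. But $\|f_j\|_p\ge1$, so $\|f_i-f_j\|_p^p\ge2$ for $i\ne j$. This contradicts (4). ∎

### Proof of Theorem 3

Put $\theta=\tilde p/p<1$, and suppose $\mu(X)<\infty$. Steps 1–3 of Section 2 use neither (a) nor (b), so we may apply them with $\rho=d$. By (3) and Hölder's inequality,
$$\int|u-s_n|^{\tilde p}\,d\mu\le\int h^{\tilde p}\,d\mu+\int_{T_n}|u|^{\tilde p}\,d\mu\le\varepsilon^{\tilde p}\mu(X)^{1-\theta}+\mu(T_n)^{1-\theta}.$$
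The right side is small if we choose first $\varepsilon$ small and then $n$ large. As in Step 3, $\{s_n:u\in\mathcal F\}$ is totally bounded in $L^{\tilde p}(\mu)$. Compactness follows.

For the converse, fix $z\in X$ and put $v(R)=\mu(\{x:D(z,x)<R\})\in(0,\infty)$. Apply the embedding to $\varphi_{A,t}$ with $A=\{x:D(z,x)<R\}$. The lemma gives
$$v(R)^{1/\tilde p}\le Ct^{-1}v(R+t)^{1/p}\qquad(R>0,\ 0<t\le1).$$
So the bounded sequence $L_k=\log v(R+1-2^{-k})$, $k\ge0$, satisfies
$$L_k\le C'(k+1)+\theta L_{k+1},$$
with $C'$ independent of $R$. Iterating gives $\log v(R)\le C'\sum_{k\ge0}(k+1)\theta^k<\infty$. Now let $R\to\infty$. ∎

## 4. A characterization without doubling

Inequality (2) also identifies exactly when the embedding is compact. Write $A^r=\bigcup_{x\in A}B(x,r)$, and let $\mu^*$ be the outer measure induced by $\mu$.

**Theorem 4.** *Let $\nu\le C_0\mu$. The following are equivalent:*

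1. *For every $r>0$ and every sequence of pairwise disjoint, nonempty, bounded measurable sets $A_j$, we have $\nu(A_j)/\mu^*(A_j^r)\to0$.*
2. *$Y\hookrightarrow L^p(\nu)$ is compact for every $Y$.*
3. *$Y\hookrightarrow L^p(\nu)$ is compact for some admissible $Y$.*

*Proof.* Assume condition 1, and follow Section 2 with $\rho=d$. We must verify the tail estimate (4).

Let $\eta_n$ be the supremum of $\nu(A)/\mu^*(A^r)$ over all nonempty sets $A$ that are finite unions of cells $Q_i$ with $i>n$. The sequence $\eta_n$ is nonincreasing. It tends to $0$, since otherwise we could successively choose disjoint sets violating condition 1.

Let $\lambda>0$. The set $T_n\cap\{|s|>\lambda\}$ is a union of cells. If $A$ is a finite union of these cells, inequality (2) gives $A^r\subset\{w>\lambda\}$. Hence
$$\nu\big(T_n\cap\{|s|>\lambda\}\big)\le\eta_n\,\mu(\{w>\lambda\}).$$
Integrating against $p\lambda^{p-1}\,d\lambda$ gives $\int_{T_n}|s|^p\,d\nu\le M\eta_n$. This proves the tail estimate, and so condition 2. Condition 2 trivially implies condition 3.

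Assume condition 3, and let $r$ and $A_j$ be as in condition 1. Choose $t\in(0,1]$ so that $D(x,y)<t$ implies $d(x,y)<r$. By the lemma, the functions $f_j=\mu^*(A_j^r)^{-1/p}\varphi_{A_j,t}$ are bounded in $Y$. So every subsequence has a further subsequence that converges to some $f$ in $L^p(\nu)$. Along that subsequence,
$$\frac{\nu(A_j)}{\mu^*(A_j^r)}=\int_{A_j}|f_j|^p\,d\nu\le2^p\int_X|f_j-f|^p\,d\nu+2^p\int_{A_j}|f|^p\,d\nu\longrightarrow0,$$
because the $A_j$ are disjoint. Condition 1 follows. ∎

In particular, within the admissible range, compactness of $Y\hookrightarrow L^p(\nu)$ does not depend on $\alpha$, $p$ or $q$, or on the choice between $M^\alpha_{p,q}$ and $N^\alpha_{p,q}$.

## References

1. R. Alvarado, P. Górka, A. Słabuszewski, *Compact embeddings of Sobolev, Besov, and Triebel–Lizorkin spaces*, arXiv:2406.18527.
2. J. Björn, A. Kałamajska, *Poincaré inequalities and compact embeddings from Sobolev type spaces into weighted $L^q$ spaces on metric spaces*, J. Funct. Anal. 282 (2022); arXiv:2011.11547.
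3. S.-K. Chua, S. Rodney, R. L. Wheeden, *A compact embedding theorem for generalized Sobolev spaces*, Pacific J. Math. 265 (2013); arXiv:1110.6907.
4. M. Dymek, *Compact embeddings of variable exponent Sobolev, Besov, and Triebel–Lizorkin spaces on metric measure spaces*, arXiv:2603.23671.
5. A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937), 133–142.
6. P. Górka, A. Słabuszewski, *Embeddings of the fractional Sobolev spaces on metric-measure spaces*, Nonlinear Anal. 221 (2022), 112867.
7. A. Kałamajska, *On compactness of embedding for Sobolev spaces defined on metric spaces*, Ann. Acad. Sci. Fenn. Math. 24 (1999), 123–132.
8. P. Koskela, D. Yang, Y. Zhou, *Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings*, Adv. Math. 226 (2011), 3579–3621.
9. E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.
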